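\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,url,hyperref}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\TW}{\operatorname{TW}}
\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}

\begin{document}

\title[A period matrix proof of the BTT theorem]{A period matrix proof of the Bogomolov-Tian-Todorov theorem}
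\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of a theorem of Iacono and Manetti: in
characteristic $0$, the $L_\infty$-algebra controlling the deformations of
a smooth projective variety is quasi-abelian whenever contraction with
forms of top degree is injective in cohomology. The same conclusion follows
when the canonical bundle is trivial or torsion. The quasi-isomorphism is
written down directly, as a ratio of two blocks of the exponential of the
contraction.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $\K$ of characteristic $0$, a smooth
projective $\K$-variety $X$ of dimension $n$ and an affine open cover $\sU$
of $X$. The Thom-Whitney construction turns the \v{C}ech cochains of the
tangent sheaf $\Theta_X$ into a differential graded Lie algebra (DGLA)
$\TW(\Theta_X)$, which controls the infinitesimal deformations of $X$
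\cite{Hinich,FMM}. The \v{C}ech complex $\check{C}(\sU,\Theta_X)$ inherits
an $L_\infty$ structure which, by its construction, is quasi-isomorphic to
$\TW(\Theta_X)$.

By the theorem of Bogomolov, Tian and Todorov \cite{Bog,Tian,Tod}, a compact
K\"ahler manifold with trivial canonical bundle deforms without
obstructions. Proofs of a more algebraic nature, through $T^1$-lifting, are
in \cite{Ran,Kaw,FaM}; for positive characteristic see \cite{Zou} and its
references. Goldman and Millson \cite{GM} showed by analytic methods that
the controlling DGLA is even quasi-abelian, and Iacono and Manetti \cite{IM}
established this algebraically, in the following form.

\begin{theorems}[A]
Suppose that contraction gives an injective map
\[
H^*(\Theta_X)\longrightarrow
\Hom^*(H^*(\Omega^n_X),H^*(\Omega^{n-1}_X)).
\]
Then $\TW(\Theta_X)$ and $\check{C}(\sU,\Theta_X)$ are quasi-abelian.
\end{theorems}

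\begin{theorems}[B]
Suppose that the canonical bundle $K_X$ is trivial or torsion. Then
$\TW(\Theta_X)$ and $\check{C}(\sU,\Theta_X)$ are quasi-abelian.
\end{theorems}

The proof in \cite{IM} has three stages. One builds an $L_\infty$ model of a
derived Grassmannian, shows that it is quasi-abelian, and pulls this
property back along the period map. This takes homotopy transfer, the
explicit higher brackets of a mapping cone and the homotopy classification
of $L_\infty$-algebras. Fiorenza and Martinengo \cite{FMar} recast the
argument in terms of homotopy limits. The most elementary version we know is
due to Iacono \cite{Iac}, see also \cite[\S 8]{FMAJ}. It goes through the
same three stages using only DGLAs, by means of a contractible cone, two
homotopy fibres, a factorisation lemma and two transfer principles for
quasi-abelianity.

The aim of this note is to prove Theorems A and B with none of these tools
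and with no auxiliary Lie or $L_\infty$-algebra. We use instead the fact
that \emph{the ratio of two solutions of a first order linear homogeneous
equation is constant}. Let $V$ be the Thom-Whitney complex of $\Omega^*_X$.
The iterated contractions $\bi_{x_1}\cdots\bi_{x_k}$ form a
Chevalley-Eilenberg cochain $E$ of $\TW(\Theta_X)$ with values in
$\End^*(V)$, and Cartan's formulas say that $DE=E\lambda$, where $\lambda$
is the Lie derivative. Hodge degeneration provides a projector $p$ of the
complex $V$ onto the forms of top degree. The two cochains
\[
A=1-p+pEp,\qquad B=(1-p)Ep
\]
then solve the same equation $DY=Y\lambda p$. So $BA^{-1}$ is closed, and a
linear projection of it is the required quasi-isomorphism.

Several ingredients are borrowed. The geometric input is that of \cite{IM}:
the Thom-Whitney resolution, Hodge degeneration applied to forms of top
degree, and the canonical cover. Cartan homotopies and the description of
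the period map by $e^{\bi}$ are due to Fiorenza and Manetti \cite{FMper},
and the identity $DE=E\lambda$ is the associative form of a gauge
equivalence found in \cite[\S 4]{FMar}. Explicit $L_\infty$-morphisms lifting
the contraction were constructed by Manetti \cite{Man} from a K\"ahler
metric, and by Bandiera and Manetti \cite[\S 6]{BM} through homotopy
transfer. The expansion of $BA^{-1}$ is a formula of the same kind as those
in \cite{BM}, and normalising a period matrix by one of its blocks is
classical. Our contribution is to observe that this normalisation, performed
on cochains, is enough to prove the theorems.

Section~\ref{sec.review} fixes the notation and proves two lemmas of linear
algebra. Section~\ref{sec.TW} states the two classical results that we quote
for Theorems A and B; both are quoted in \cite{IM} as well. The cocycle
$BA^{-1}$ is constructed in Section~\ref{sec.cartan}. In
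Section~\ref{sec.proof} we deduce the two theorems and their consequences
for obstructions.

\section{Review of DGLAs and Chevalley-Eilenberg cochains}\label{sec.review}

All complexes are over $\K$ and have differential of degree $+1$. Commutators
are graded and the Koszul sign rule is in force. For a complex $(V,d)$, we
regard $\End^*(V)$ as an associative algebra with differential $[d,-]$.

Let $L$ be a DGLA. We write $|x|=\deg_L(x)-1$ for the degree of $x$ in
$L[1]$, and we put
\[
q_1(x)=-dx,\qquad q_2(x,y)=(-1)^{\deg_L(x)}[x,y].
\]
Let $S=S_L=\bigoplus_{k\ge0}S^k$ be the graded symmetric algebra on $L[1]$,
and let $\Delta\colon S\to S\otimes S$ be the morphism of algebras such that
$\Delta(x)=x\otimes1+1\otimes x$ for $x\in L[1]$. The
\emph{Chevalley-Eilenberg differential} $Q$ is the square zero coderivation
of $(S,\Delta)$ with components $q_1,q_2$. Sorting its terms according to
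what happens to the first factor of a monomial, we have $Q(1)=0$ and
\begin{equation}\label{eq.Q}
Q(xc)=q_1(x)c+\theta_x(c)+(-1)^{|x|}xQ(c),\qquad x\in L[1],\ c\in S,
\end{equation}
where $\theta_x$ is the derivation of the algebra $S$, of degree $|x|+1$,
that extends $q_2(x,-)$. In particular $(L[1],q_1)$ is a subcomplex of
$(S,Q)$.

The $L_\infty$ structure of $L$ is the restriction of $Q$ to
$\overline S=\bigoplus_{k\ge1}S^k$, with the reduced coproduct
$\overline\Delta$. An \emph{$L_\infty$-morphism} is a morphism of reduced
symmetric coalgebras that commutes with the differentials, and it is a
\emph{quasi-isomorphism} when its linear part is one. \emph{Quasi-abelian}
means linked by quasi-isomorphisms to an $L_\infty$-algebra whose operations
of arity at least $2$ vanish.

The first lemma isolates the projection trick that ends the proof of
\cite[Lemma~1.10]{IM}.

\begin{lemma}\label{lem.criterion}
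Let $\Phi\colon(S,Q)\to(W,d_W)$ be a morphism of complexes whose restriction
to $L[1]$ is injective in cohomology. Then there is an $L_\infty$
quasi-isomorphism from $L$ to $H^*(L)$, the latter taken with zero
differential and zero bracket. In particular $L$ is quasi-abelian.
\end{lemma}

\begin{proof}
Put $H=H^*(L[1])$ and choose a left inverse of $H\to H^*(W)$. View it as a
map on the cocycles of $W$ and extend it to a linear map
$\beta\colon W\to H$ of degree $0$. Then $\beta d_W=0$. Hence
$f=\beta\Phi\colon\overline S\to H$ satisfies $fQ=0$, and its restriction to
$L[1]$ induces the identity of $H$. The morphism of symmetric coalgebras
lifting $f$ is $\sum_{k\ge1}\frac1{k!}f^{\odot k}\,\overline\Delta^{\,k-1}$.
It vanishes on the image of $Q$, because $Q$ is a coderivation and $fQ=0$.
\end{proof}

\begin{lemma}\label{lem.projector}
Let $F\subset V$ be a subcomplex such that $H^*(F)\to H^*(V)$ is injective.
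Then there is a morphism of complexes $p\colon V\to V$ with $p^2=p$ and
image $F$.
\end{lemma}

\begin{proof}
The complex $V/F$ has a homogeneous basis made of cocycles $z_a$ and of
pairs $e_b,de_b$. Since $H^*(V)\to H^*(V/F)$ is surjective, each $z_a$ lifts
to a cocycle of $V$. Lift $e_b$ to any $\tilde e_b$, and $de_b$ to
$d\tilde e_b$. The lifts span a subcomplex complementary to $F$, and we
project along it.
\end{proof}

Given a complex $V$, we shall compute in the \emph{convolution algebra}
\[
R=\Hom^*(S,\End^*(V)).
\]
Writing $\Delta(c)=\sum c'\otimes c''$, its product and differential are
\[
(\phi\psi)(c)=\sum(-1)^{|\psi||c'|}\phi(c')\psi(c''),\qquad
(D\phi)(c)=[d,\phi(c)]-(-1)^{|\phi|}\phi(Qc).
\]
The product is associative because $\Delta$ is coassociative, and $D$ is a
derivation because $Q$ is a coderivation. We record three immediate
properties.
\begin{enumerate}
\item[(R1)] An element $\phi$ of degree $0$ is a morphism of complexes if
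and only if $D\phi=0$.
\item[(R2)] The maps vanishing on $\overline S$ form a differential graded
subalgebra, which contains the unit and which we identify with $\End^*(V)$.
\item[(R3)] An element $\phi$ of degree $0$ with $\phi(1)=\Id$ has inverse
$\sum_{j\ge0}(1-\phi)^j$. The series makes sense since $(1-\phi)^j$ vanishes
on $S^k$ for $j>k$.
\end{enumerate}

\section{The Thom-Whitney complex and the Hodge filtration}\label{sec.TW}

For a bounded complex $\sF$ of sheaves of vector spaces on $X$, put
$C_m(\sF)=\prod_{i_0<\dots<i_m}\sF(U_{i_0\dots i_m})$, with the \v{C}ech
coface maps $\partial_k$. Let $(A_{PL})_m$ be the algebra of polynomial
differential forms on the $m$-simplex, and let $\delta^k$ be the restriction
to the $k$-th face. An element of degree $j$ of the \emph{Thom-Whitney
complex} $\TW(\sF)$ is a sequence of elements
$x_m\in C_m(\sF)\otimes(A_{PL})_m$ of total degree $j$ such that
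\[
(\Id\otimes\delta^k)x_m=(\partial_k\otimes\Id)x_{m-1},
\qquad m\ge1,\quad 0\le k\le m.
\]
The differential acts on each component. This is the complex denoted
$\operatorname{Tot}_{TW}(\sF(\sU))$ in \cite{IM}.

A $\K$-bilinear pairing of sheaves, tensored with the product of
$(A_{PL})_m$, commutes with the maps $\partial_k$ and $\delta^k$. It
therefore induces a pairing of Thom-Whitney complexes. In this way the
bracket of vector fields makes $\TW(\Theta_X)$ a DGLA.

\begin{theorem}[Simplicial de Rham theorem, {\cite{Dup}, \cite[\S\S 2--3]{Nav}}]
\label{thm.whitney}
Integration over simplices is a natural quasi-isomorphism from $\TW(\sF)$ to
the total \v{C}ech complex $\check C(\sU,\sF)$. In cohomology, it carries
the pairings just described to the cup products.
\end{theorem}

Since $\sU$ is affine, $\TW(\sF)$ computes the hypercohomology of $\sF$ when
the terms of $\sF$ are coherent sheaves.

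\begin{theorem}[Hodge degeneration, {\cite[Corollaire~2.7]{DI}}]
\label{thm.hodge}
The Hodge-de Rham spectral sequence of $X$ degenerates at the first page.
Equivalently, the map
$\mathbb H^*(X,\Omega_X^{\ge r})\to\mathbb H^*(X,\Omega_X^*)$ is injective
for every $r$.
\end{theorem}

\section{Cartan homotopies and the period matrix}\label{sec.cartan}

Written on $L[1]$, the notion introduced in \cite{FMper} reads as follows.

\begin{definition}
A \emph{Cartan homotopy} of a DGLA $L$ on a complex $V$ is a linear map
$\bi\colon L[1]\to\End^*(V)$ of degree $0$ such that, setting
$\bl_x=[d,\bi_x]-\bi_{q_1(x)}$, we have
\begin{equation}\label{eq.cartan}
[\bi_x,\bi_y]=0,\qquad [\bl_x,\bi_y]=\bi_{q_2(x,y)}
\qquad\text{for all }x,y\in L[1].
\end{equation}
\end{definition}

\begin{example}\label{ex.cartan}
Take $L=\TW(\Theta_X)$ and $V=\TW(\Omega^*_X)$, and let $\bi$ be induced by
the contraction $\iota_\xi$ of forms with vector fields. On the $m$-th
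component, $x=\xi\otimes\alpha$ acts as $\bi_x=\iota_\xi\otimes\alpha$,
where $\alpha\in(A_{PL})_m$ acts by left multiplication. Let
$\mathcal L_\xi$ be the Lie derivative and let $y=\eta\otimes\gamma$.
Cartan's classical formulas give
\begin{gather*}
[d,\bi_x]=\mathcal L_\xi\otimes\alpha-\iota_\xi\otimes d\alpha,
\qquad\text{so that}\qquad \bl_x=\mathcal L_\xi\otimes\alpha,\\
[\bi_x,\bi_y]=\pm[\iota_\xi,\iota_\eta]\otimes\alpha\gamma=0,\qquad
[\bl_x,\bi_y]=(-1)^{\deg(\alpha)}\iota_{[\xi,\eta]}\otimes\alpha\gamma
=\bi_{q_2(x,y)}.
\end{gather*}
Thus $\bi$ is a Cartan homotopy, and every $\bl_x$ preserves the
subcomplexes $\TW(\Omega_X^{\ge r})$.
\end{example}

Let $\bi$ be any Cartan homotopy. As the operators $\bi_x$ commute in the
graded sense, $\bi$ extends to a morphism of graded algebras
\[
E\colon S\to\End^*(V),\qquad E(1)=\Id,\quad
E(x_1\cdots x_k)=\bi_{x_1}\cdots\bi_{x_k}.
\]
Let $\lambda\colon S\to\End^*(V)$ be equal to $\bl$ on $S^1$ and to zero on
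the other $S^k$. Then $E$ and $\lambda$ are elements of $R$, of degrees $0$
and $1$.

\begin{lemma}[cf. {\cite[\S 4]{FMar}}]\label{lem.equation}
In the algebra $R$ we have $DE=E\lambda$.
\end{lemma}

\begin{proof}
For $x\in L[1]$ and $c\in S$ we have $E(\theta_xc)=[\bl_x,E(c)]$, since both
sides obey the Leibniz rule in $c$ and they agree on $L[1]$ by
\eqref{eq.cartan}. Using \eqref{eq.Q}, we get
\begin{align*}
[d,E(xc)]&=\bi_{q_1(x)}E(c)+\bl_xE(c)+(-1)^{|x|}\bi_x[d,E(c)],\\
E(Q(xc))&=\bi_{q_1(x)}E(c)+[\bl_x,E(c)]+(-1)^{|x|}\bi_xE(Qc).
\end{align*}
Subtracting, we see that $\phi=DE$ satisfies
\[
\phi(1)=0,\qquad
\phi(xc)=(-1)^{|x|}\bi_x\phi(c)+(-1)^{(|x|+1)|c|}E(c)\bl_x.
\]
This recursion determines $\phi$, and $E\lambda$ satisfies it too. Indeed,
$(E\lambda)(1)=0$ and
\[
\Delta(xc)=\sum xc'\otimes c''+\sum(-1)^{|x||c'|}c'\otimes xc''.
\]
The first sum contributes $(-1)^{|x|}\bi_x(E\lambda)(c)$ to
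$(E\lambda)(xc)$. In the second, $\lambda$ kills every term except
$(-1)^{|x||c|}c\otimes x$, which contributes $(-1)^{(|x|+1)|c|}E(c)\bl_x$.
\end{proof}

\begin{theorem}\label{thm.ratio}
Let $\bi$ be a Cartan homotopy of $L$ on $V$. Let $p\colon V\to V$ be a
morphism of complexes with $p^2=p$, whose image is preserved by every
$\bl_x$. Then there is a morphism of complexes
$\Phi\colon(S,Q)\to\End^*(V)$ such that
\[
\Phi(x)=(1-p)\,\bi_x\,p\qquad\text{for every }x\in L[1].
\]
\end{theorem}

\begin{proof}
View $p$ as an element of $R$ by (R2). The hypotheses give $Dp=0$ and
$\lambda p=p\lambda p$. Put
\[
A=1-p+pEp,\qquad B=(1-p)Ep.
\]
By Lemma~\ref{lem.equation},
\[
DA=pE\lambda p=A\lambda p,\qquad DB=(1-p)E\lambda p=B\lambda p.
\]
Since $A(1)=\Id$, by (R3) we may define $\Phi=BA^{-1}$. Applying $D$ to
$B=\Phi A$ gives
\[
B\lambda p=(D\Phi)A+\Phi A\lambda p=(D\Phi)A+B\lambda p.
\]
Hence $D\Phi=0$, and $\Phi$ is a morphism of complexes by (R1). Finally
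$B(1)=0$ and $A^{-1}(1)=\Id$, so that $\Phi(x)=B(x)=(1-p)\bi_xp$.
\end{proof}

\begin{remark}
For a Maurer-Cartan element $x$ in Example~\ref{ex.cartan}, the period map
moves a step $F$ of the Hodge filtration to $e^{\bi_x}F$, cf.\ \cite{FMper}.
If $p$ has image $F$, then $e^{\bi_x}F$ is the graph of
$\Phi(e^x)\colon F\to\ker p$. In this sense $\Phi$ is the normalised period
matrix.
\end{remark}

\section{Proof of the main theorems}\label{sec.proof}

\begin{theorem}\label{thm.A}
If the contraction map
$H^*(\Theta_X)\to\Hom^*(H^*(\Omega^n_X),H^*(\Omega^{n-1}_X))$ has zero
kernel, then $\TW(\Theta_X)$ is quasi-abelian.
\end{theorem}

\begin{proof}
Let $L=\TW(\Theta_X)$ and consider the complexes
\[
F=\TW(\Omega_X^{\ge n})\ \subset\ F'=\TW(\Omega_X^{\ge n-1})
\ \subset\ V=\TW(\Omega_X^*).
\]
Up to shifts, $F$ is $\TW(\Omega^n_X)$ and $F'/F$ is $\TW(\Omega_X^{n-1})$.
By Theorems~\ref{thm.whitney} and~\ref{thm.hodge}, the maps
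$H^*(F)\to H^*(F')\to H^*(V)$ are injective. The long exact sequences then
show that
\begin{equation}\label{eq.injective}
H^*(F'/F)=H^*(F')/H^*(F)\longrightarrow H^*(V)/H^*(F)=H^*(V/F)
\end{equation}
is injective as well. Lemma~\ref{lem.projector} gives a projector $p$ of the
complex $V$ onto $F$. By Example~\ref{ex.cartan} we may apply
Theorem~\ref{thm.ratio}, and we obtain $\Phi\colon S_L\to\End^*(V)$. We
claim that, with no assumption on the contraction map,
\begin{itemize}
\item[$(*)$] if $x\in L[1]$ is a homogeneous cocycle and $\Phi(x)$ is exact,
then the contraction of $[x]\in H^*(\Theta_X)$ with every class in
$H^*(\Omega^n_X)$ is zero.
\end{itemize}
Indeed, write $(1-p)\bi_xp=[d,u]$ and let $\omega\in F$ be a homogeneous
cocycle. Then $\bi_x\omega\equiv d(u\omega)$ modulo $F$, so the class of
$\bi_x\omega$ vanishes in $H^*(V/F)$. As \eqref{eq.injective} is injective,
it already vanishes in $H^*(F'/F)$. By Theorem~\ref{thm.whitney} this class
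is $\pm[x]\contr[\omega]$, which proves $(*)$.

Under the hypothesis of the theorem, $(*)$ says that the restriction of
$\Phi$ to $L[1]$ is injective in cohomology. We conclude by
Lemma~\ref{lem.criterion}.
\end{proof}

\begin{theorem}\label{thm.B}
If $K_X$ is trivial or torsion, then $\TW(\Theta_X)$ is quasi-abelian.
\end{theorem}

\begin{proof}
When $K_X$ is trivial, contraction with a volume form is an isomorphism
$\Theta_X\simeq\Omega_X^{n-1}$, and Theorem~\ref{thm.A} applies.

In general, let $s$ be the order of $K_X$ and let
$\pi\colon Y=\Spec_X\bigl(\bigoplus_{j=0}^{s-1}K_X^{-j}\bigr)\to X$ be the
associated connected \'etale cover. The variety $Y$ is smooth and
projective, and $K_Y=\pi^*K_X$ is trivial. Its DGLA for the affine cover
$\pi^{-1}\sU$ is $L'=\TW(\pi_*\Theta_Y)$. The previous proof, applied to
$Y$, gives a morphism of complexes $\Phi'$, defined on $S_{L'}$, whose
restriction to $L'[1]$ is injective in cohomology.

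The lifting of vector fields
$\Theta_X\to\pi_*\Theta_Y=\Theta_X\otimes\pi_*\mathcal O_Y$ preserves
brackets and is the inclusion of a direct summand. So it induces a morphism
of DGLAs $L=\TW(\Theta_X)\to L'$ that is injective in cohomology. Now apply
Lemma~\ref{lem.criterion} to the composition of $S_L\to S_{L'}$ with
$\Phi'$.
\end{proof}

Since $\check C(\sU,\Theta_X)$ is quasi-isomorphic to $\TW(\Theta_X)$ by
construction, Theorems A and B are proved.

The results of \cite{IM} on obstructions also follow from $(*)$. Here we use
the standard isomorphism \cite{Hinich,FMM} between the deformation functor
of $X$ and the functor of Maurer-Cartan elements of $L=\TW(\Theta_X)$ modulo
gauge equivalence.

\begin{theorem}\label{thm.kodaira}
For every smooth projective $X$, the obstructions in $H^2(\Theta_X)$
contract to zero with every class in $H^*(\Omega^n_X)$.
\end{theorem}

\begin{proof}
Let $(\Lambda,\mathfrak m)$ be a local Artinian $\K$-algebra with residue
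field $\K$, and let $J\subset\mathfrak m$ be an ideal with
$\mathfrak mJ=0$. Let $x\in L^1\otimes\mathfrak m$ solve the Maurer-Cartan
equation modulo $J$. The obstruction to lifting this solution is the class
of the cocycle $h=dx+\frac12[x,x]\in L^2\otimes J$. In $S\otimes\Lambda$,
formula \eqref{eq.Q} gives
\[
Q(e^x)=\bigl(q_1(x)+\tfrac12q_2(x,x)\bigr)e^x=-he^x=-h.
\]
Thus $\Phi(h)$ is exact in $\End^*(V)\otimes\Lambda$. Applying a $\K$-linear
retraction $\Lambda\to J$, we see that it is exact in $\End^*(V)\otimes J$,
and $(*)$ finishes the proof.
\end{proof}

\begin{corollary}
When $K_X$ is trivial, the deformations of $X$ are unobstructed.
\end{corollary}

\begin{proof}
Contraction with a volume form is injective on $H^2(\Theta_X)$, and it kills
every obstruction by Theorem~\ref{thm.kodaira}.
\end{proof}

\begin{remark}
Nothing is lost by working with $\End^*(V)$. The abstract theorem
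\cite[Theorem~3.3]{Iac} starts from a Cartan homotopy with values in an
arbitrary DGLA $M$ and a differential graded subalgebra $N\supset\bl(L)$,
such that $N\to M$ and $\bi\colon L[1]\to M/N$ are injective in cohomology.
Let $M$ act by left multiplication on its enveloping algebra $V=U(M)$, and
put $F=U(N)$. Symmetrisation identifies $V$ and $F$, as complexes, with the
symmetric algebras of $M$ and $N$ \cite[Appendix~B]{Qui}. Hence a projector
of $M$ onto $N$ (Lemma~\ref{lem.projector}) induces a projector $p$ of $V$
onto $F$, and $M/N$ is a direct summand of $V/F$. Since
$\Phi(x)(1)\equiv\bi_x$ modulo $F$, Theorem~\ref{thm.ratio} and
Lemma~\ref{lem.criterion} show again that $L$ is quasi-abelian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} R. Bandiera, M. Manetti, \emph{Algebraic models of local period
maps and Yukawa algebras}, arXiv:1506.05753.

\bibitem{Bog} F. Bogomolov, \emph{Hamiltonian K\"ahlerian manifolds}, Dokl.
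Akad. Nauk SSSR \textbf{243} (1978), 1101--1104.

\bibitem{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987),
247--270.

\bibitem{Dup} J. L. Dupont, \emph{Simplicial de Rham cohomology and
characteristic classes of flat bundles}, Topology \textbf{15} (1976),
233--245.

\bibitem{FaM} B. Fantechi, M. Manetti, \emph{On the $T^1$-lifting theorem},
J. Algebraic Geom. \textbf{8} (1999), 31--39.

\bibitem{FMper} D. Fiorenza, M. Manetti, \emph{$L_\infty$-algebras, Cartan
homotopies and period maps}, arXiv:math/0605297.

\bibitem{FMAJ} D. Fiorenza, M. Manetti, \emph{Formal Abel-Jacobi maps},
arXiv:1610.08684.

\bibitem{FMM} D. Fiorenza, M. Manetti, E. Martinengo, \emph{Cosimplicial
DGLAs in deformation theory}, Comm. Algebra \textbf{40} (2012), 2243--2260.

\bibitem{FMar} D. Fiorenza, E. Martinengo, \emph{A short note on
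$\infty$-groupoids and the period map for projective manifolds},
arXiv:0911.3845.

\bibitem{GM} W. M. Goldman, J. J. Millson, \emph{The homotopy invariance of
the Kuranishi space}, Illinois J. Math. \textbf{34} (1990), 337--367.

\bibitem{Hinich} V. Hinich, \emph{Descent of Deligne groupoids}, Internat.
Math. Res. Notices (1997), no.~5, 223--239.

\bibitem{Iac} D. Iacono, \emph{On the abstract Bogomolov-Tian-Todorov
Theorem}, Rend. Mat. Appl. (7) \textbf{38} (2017), 175--198;
arXiv:1711.11474.

\bibitem{IM} D. Iacono, M. Manetti, \emph{An algebraic proof of
Bogomolov-Tian-Todorov theorem}, arXiv:0902.0732.

\bibitem{Kaw} Y. Kawamata, \emph{Unobstructed deformations. A remark on a
paper of Z. Ran}, J. Algebraic Geom. \textbf{1} (1992), 183--190.

\bibitem{Man} M. Manetti, \emph{Cohomological constraint to deformations of
compact K\"ahler manifolds}, arXiv:math/0105175.

\bibitem{Nav} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge-Deligne},
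Invent. Math. \textbf{90} (1987), 11--76.

\bibitem{Qui} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math.
\textbf{90} (1969), 205--295.

\bibitem{Ran} Z. Ran, \emph{Deformations of manifolds with torsion or
negative canonical bundle}, J. Algebraic Geom. \textbf{1} (1992), 279--291.

\bibitem{Tian} G. Tian, \emph{Smoothness of the universal deformation space
of compact Calabi-Yau manifolds and its Petersson-Weil metric}, in
Mathematical aspects of string theory, World Scientific, 1987, 629--646.

\bibitem{Tod} A. N. Todorov, \emph{The Weil-Petersson geometry of the moduli
space of $SU(n\ge3)$ (Calabi-Yau) manifolds I}, Comm. Math. Phys.
\textbf{126} (1989), 325--346.

\bibitem{Zou} H. Zou, \emph{Bogomolov-Tian-Todorov theorems via crystalline
periods of differential forms}, arXiv:2612.50199.

\end{thebibliography}

\end{document}
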